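\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ein}{\operatorname{Ein}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{The optimal uniform Lipschitz bound for the modified critical dissipative
quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation
\[
 \partial_t\theta+u\cdot\nabla\theta+\nu|D|^\alpha\theta=0,\quad
 u=|D|^{\alpha-1}\mathcal{R}^\bot\theta,\quad x\in\R^2,
\]
for $\nu>0$ and $\alpha\in\,]0,2[$. With $\lambda=2\norm{\theta_0}_{L^\infty}/(\pi\alpha\nu)$,
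we prove that the Lipschitz norm of a solution is amplified by at most
$\Gamma(1+\min\{\lambda,1/\alpha\})\,e^{C\lambda}$, where $C$ is a numerical constant.
Up to the value of $C$, this is optimal among bounds in terms of $\lambda$ that hold for
every $\alpha$. We also compute the exact limit of the largest possible amplification as
$\alpha\to0$, and the asymptotics of the best constant in the exponential bound of Miao and Xue.
\end{abstract}

\section{Introduction}

This paper is concerned with gradient growth for the modified dissipative quasi-geostrophic equation
\begin{equation}\label{MQG}
\begin{cases}
 \partial_t\theta+u\cdot\nabla\theta+\nu|D|^\alpha\theta=0,\\
 u=|D|^{\alpha-1}\mathcal{R}^\bot\theta=|D|^{\alpha-2}(\partial_2\theta,-\partial_1\theta),
 \qquad \theta|_{t=0}=\theta_0,
\end{cases}
\end{equation}
in $\R^2$, where $\nu>0$, $\alpha\in\,]0,2[$ and $|D|=(-\Delta)^{1/2}$. For $\alpha=1$ this is the
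critical surface quasi-geostrophic equation, and the formal limit $\alpha=0$ is the damped Euler
equation. The scaling $\theta(t,x)\mapsto\theta(\ell^\alpha t,\ell x)$ preserves both the
equation and the $L^\infty$ norm. Hence the ratio
$\sup_t\norm{\nabla\theta(t)}_{L^\infty}/\norm{\nabla\theta_0}_{L^\infty}$ is scale invariant,
and one may ask how large it can be for a given value of $\norm{\theta_0}_{L^\infty}$.

For $\alpha=1$, global regularity is due to Kiselev, Nazarov and Volberg \cite{KNV} and to
Caffarelli and Vasseur \cite{CV}. The modulus of continuity in \cite{KNV} bounds this ratio by a
double exponential. Constantin, Iyer and Wu \cite{CIW} introduced \eqref{MQG} for $\alpha<1$ and
proved global regularity in that range. Miao and Xue \cite{MX}, using an idea of Kiselev
\cite{Kis}, covered all $\alpha\in\,]0,2[$ and obtained
\begin{equation}\label{MXbound}
 \sup_{t\ge0}\norm{\nabla\theta(t)}_{L^\infty}\le
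 C_{\alpha,\nu}\norm{\nabla\theta_0}_{L^\infty}\exp\{C_{\alpha,\nu}\norm{\theta_0}_{L^\infty}\}
\end{equation}
with an unspecified constant. Later work gave other proofs of global regularity
\cite{CVi,Cas,LZ} and reached logarithmically supercritical equations \cite{DKSV,LX}. As far as
we know, \eqref{MXbound} is still the best published bound, and no matching lower bound has
appeared in any regime. The growth result of He and Kiselev \cite{HK} concerns the inviscid equation.

Our aim is to find the optimal form of \eqref{MXbound} for the whole family \eqref{MQG}.
The upper bound is the following.

\begin{theorem}\label{thm1}
There is a numerical constant $C$ with the following property. Let $\nu>0$, $\alpha\in\,]0,2[$
and $\theta_0\in H^m$, $m>2$, and set
\[
 \lambda=\frac{2\norm{\theta_0}_{L^\infty}}{\pi\alpha\nu},\qquad
 p=\min\Big\{\lambda,\frac1\alpha\Big\}.
\]
Then the global solution of \eqref{MQG} satisfies
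\begin{equation}\label{main}
 \sup_{t\ge0}\norm{\nabla\theta(t)}_{L^\infty}\le
 \Gamma(1+p)\,e^{C\lambda}\,\norm{\nabla\theta_0}_{L^\infty}.
\end{equation}
\end{theorem}

To discuss optimality, we define the maximal amplification
\[
 F_\alpha(\lambda)=\sup\Big\{\frac{\norm{\nabla\theta(t)}_{L^\infty}}{\norm{\nabla\theta_0}_{L^\infty}}:\
 t\ge0,\ \ \theta_0\in\bigcup_{m>2}H^m,\ \ 0<\norm{\theta_0}_{L^\infty}\le\frac\pi2\alpha\nu\lambda\Big\}.
\]
It is nondecreasing in $\lambda$ and does not depend on $\nu$. We also set
\[
 \Ein(\tau)=\int_0^\tau\frac{1-e^{-s}}{s}\dd s,\qquad
 \Psi(\lambda)=\max_{\tau\ge0}\big(\lambda\Ein(\tau)-\tau\big).
\]

\begin{theorem}\label{thm2}
There are numerical constants $c_0,C>0$ such that, if $\lambda\ge1$ and $\alpha\lambda\le c_0$, then
\begin{equation}\label{twosided}
 \big|\log F_\alpha(\lambda)-\Psi(\lambda)\big|\le
 C\alpha\lambda\Big(\lambda\log(e\lambda)+\log\frac1\alpha\Big).
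\end{equation}
\end{theorem}

Below, $\gamma_0=0.577\ldots$ is Euler's constant.

\begin{corollary}\label{cor}
\begin{enumerate}[(i)]
\item For every $\lambda>0$ we have $\lim_{\alpha\to0}F_\alpha(\lambda)=e^{\Psi(\lambda)}$. For $\lambda\ge1$,
\[
 \frac{\Gamma(1+\lambda)\,e^{\gamma_0\lambda}}{3\sqrt\lambda}\le
 \sup_{0<\alpha<2}F_\alpha(\lambda)\le\Gamma(1+\lambda)\,e^{C\lambda}.
\]
In particular, neither of the two factors in \eqref{main} can be dropped.
\item The smallest constant for which \eqref{MXbound} holds satisfies
\[
 C_{\alpha,1}\sim\frac{2}{\pi\alpha}\log\frac1\alpha\qquad\text{as }\alpha\to0.
\]
\item There are numerical constants $\lambda_0,c,C>0$ such that, with $p=\min\{\lambda,1/\alpha\}$,
\[
 c\,p\log p\le\log F_\alpha(\lambda)\le C\,p\log p\qquad\text{whenever}\quad
 \lambda_0\le\lambda\le\frac1\alpha\log\frac1\alpha.
\]
\end{enumerate}
\end{corollary}

The upper bounds come from a comparison principle for moduli of continuity, which we apply to a
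stationary modulus and to an explicit time-dependent one. The time-dependent modulus also
controls the solution that gives the lower bound.

\begin{remark}
The function $\Psi$ has a simple meaning. Take $\nu=1$, $\alpha$ small, and data that are Lipschitz
at unit scale. Every scale $r\ge1$ contributes to the strain at a given point, with weight
$r^{-1-\alpha}\dd r$, and is damped at the rate $r^{-\alpha}$. The total strain at time $t$ is then
about $\lambda(1-e^{-t})/t$ in the extremal case, while the gradient on which it acts is damped at
rate $1$. Thus the size of the data has to be measured against $\alpha\nu$ and not against $\nu$.
\end{remark}

\begin{remark}
The comparison principle is that of \cite{KNV}, in the time-dependent form of \cite{Kis}. The idea
of absorbing the velocity into the transversal part of the dissipation is from \cite{Kis} and was
used in \cite{MX}. Here it is written as an identity, so that no constant is lost. The data in the
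lower bound are a smoothed Bahouri--Chemin cross \cite{BC}, and the hyperbolic flow at the origin is
used as in Kiselev--\v Sver\'ak \cite{KS}. That a small exponent makes one angular mode dominate the
Biot--Savart law is familiar from Elgindi's work \cite{Elg}.
\end{remark}

\begin{remark}
We do not determine the growth of $F_\alpha(\lambda)$ for \emph{fixed} $\alpha$ and
$\lambda\to\infty$. In that regime \eqref{main} is still exponential, and its optimality, in
particular for $\alpha=1$, is left open. Our lower bounds match the upper bound for small
$\alpha$ in the range $\alpha\nu\ll\norm{\theta_0}_{L^\infty}\lesssim\nu\log(1/\alpha)$.
\end{remark}

Section 2 collects the facts that we use. Section 3 contains the comparison principle. The upper
bounds are proved in Section 4, and the lower bound and Corollary \ref{cor} in Section 5. Three
technical lemmas are placed in the appendix.

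\section{Preliminaries}

We use the following notation.\\
$\diamond$ Unless stated otherwise, $C$ and $c$ are positive numerical constants, independent of $\alpha$.\\
$\diamond$ For $z\in\R^2$, $z^\bot=(-z_2,z_1)$ and $\bar z=(-z_1,z_2)$. We write
$\R^2_+=\{z_1>0\}$ and $Q=\{z_1,z_2>0\}$.\\
$\diamond$ $L$ is the operator $|D|^\alpha$ on the real line, and $p_\tau$ is the kernel of $e^{-\tau L}$.

Replacing $\theta$ by $\nu^{-1}\theta(t/\nu,x)$, we assume from now on that $\nu=1$. Given
$\lambda>0$, we put
\[
 M=\frac\pi2\alpha\lambda
\]
and consider data with $\norm{\theta_0}_{L^\infty}\le M$. By scaling, we may give
$\norm{\nabla\theta_0}_{L^\infty}$ any positive value.

\begin{proposition}[{\cite[Theorem 1.1, Propositions 2.3 and 4.1]{MX}}]
For $\theta_0\in H^m$, $m>2$, equation \eqref{MQG} has a unique global solution
$\theta\in\mathcal C([0,\infty[;H^m)$. For $t>0$ it is smooth and belongs to every $H^s$. It
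satisfies $\norm{\theta(t)}_{L^\infty}\le\norm{\theta_0}_{L^\infty}$.
\end{proposition}

The operator $|D|^{\alpha-2}$ is convolution with $c_\alpha|z|^{-\alpha}$, where
$c_\alpha=\frac{\Gamma(\alpha/2)}{2^{2-\alpha}\pi\Gamma(1-\alpha/2)}$. The kernel of $|D|^\alpha$ is
\[
 J(z)=\Delta\big(c_\alpha|z|^{-\alpha}\big)=C_\alpha|z|^{-2-\alpha},\qquad C_\alpha=\alpha^2c_\alpha.
\]
Since $\nabla(c_\alpha|z|^{-\alpha})=-\alpha^{-1}zJ(z)$, the dissipation and the velocity are given
by the same kernel:
\begin{equation}\label{kernels}
\begin{split}
 |D|^\alpha\theta(x)&=\mathrm{p.v.}\!\int(\theta(x)-\theta(z))J(x-z)\dd z,\\
 u(x)&=\frac1\alpha\,\mathrm{p.v.}\!\int(x-z)^\bot J(x-z)\theta(z)\dd z.
\end{split}
\end{equation}
If $\theta(z)=f(z_1)$, then $|D|^\alpha\theta=Lf$. So $L$ has the kernel $C'_\alpha|r|^{-1-\alpha}$,
with $C'_\alpha=C_\alpha\int_\R(1+s^2)^{-1-\alpha/2}\dd s\ge C_\alpha$. We also use Bochner's formula
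\begin{equation}\label{Bochner}
 |D|^\alpha w=\frac{\alpha}{2\Gamma(1-\alpha/2)}\int_0^\infty(w-e^{s\Delta}w)\,s^{-1-\alpha/2}\dd s,
\end{equation}
and the fact that $e^{-\tau|D|^\alpha}$ is an average of the operators $e^{s\Delta}$ against a
probability measure in $s$. In particular, $p_\tau$ is an even probability density which
decreases on $]0,\infty[$.

Finally, we recall that
\begin{equation}\label{Ein}
 0\le\Ein'(\tau)\le\min\{1,1/\tau\},\qquad \log\tau+\gamma_0\le\Ein(\tau)\le1+\log^+\tau.
\end{equation}
Hence the maximum that defines $\Psi(\lambda)$ is attained in $[0,\lambda]$, and
\begin{equation}\label{Psi}
 \Psi(\lambda)=0\ \text{ for }\lambda\le1,\qquad
 \Psi(\lambda)\ge\lambda\log\lambda+(\gamma_0-1)\lambda\ \text{ for all }\lambda>0.
\end{equation}

\section{Moduli of Continuity}

By a \emph{profile} we mean a concave, nondecreasing, Lipschitz function $f$ on $[0,\infty[$ such
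that $f(0)=0$ and $af'(a)$ is bounded. We extend it to $\R$ as an odd function. We say that
$\theta$ \emph{obeys} $f$ if
\[
 |\theta(x)-\theta(y)|\le2f(|x-y|/2)\qquad\text{for all }x,y\in\R^2.
\]
In that case $\norm{\nabla\theta}_{L^\infty}\le f'(0)$.

For $a>0$ and $z\in\R^2_+$, let $W_a(z)=J(z-ae_1)-J(z+ae_1)$. Since
$|z+ae_1|^2=|z-ae_1|^2+4az_1$, the mean value theorem gives
\begin{equation}\label{W}
 0\le W_a(z)\le8C_\alpha\,a|z|\,|z-ae_1|^{-4-\alpha}.
\end{equation}
From \eqref{kernels} we have
\begin{equation}\label{udiff}
 u_1(ae_1)-u_1(-ae_1)=\frac1\alpha\,\mathrm{p.v.}\!\int_{\R^2_+}z_2W_a(z)\big(\theta(z)-\theta(\bar z)\big)\dd z.
\end{equation}
For a profile $f$ we define
\[
 \cN[f](a)=2\int_{\R^2_+}\Big(\frac{f'(a)z_2}{\alpha}-1\Big)_+W_a(z)f(z_1)\dd z.
\]

\begin{lemma}\label{comparison}
Let $\norm{\theta_0}_{L^\infty}\le M$. Let $f(\cdot,t)$, $0\le t\le T$, be profiles such that $f$ is
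continuous in $(a,t)$, the function $(1+a)f'(a,t)$ is bounded, and
$\lim_{a\to\infty}\inf_tf(a,t)\ge M$. Assume that, at every point with $a,t>0$ and $f(a,t)<M$, the
function $f$ is smooth and
\begin{equation}\label{super}
 \partial_tf+Lf\ge\cN[f].
\end{equation}
If $\theta_0$ obeys $f(\cdot,0)$, then $\theta(t)$ obeys $f(\cdot,t)$ for $0\le t\le T$.
\end{lemma}

\begin{proof}
In this proof the constants may depend on $\alpha$ and $f$. The factor $(f'(a)z_2/\alpha-1)_+$
vanishes unless $z_2\ge c(1+a)$. In that region \eqref{W} gives $W_a\le Ca|z|^{-3-\alpha}$. Therefore
\[
 B:=\sup_{a,t}\int_{\R^2_+}\Big(\frac{f'(a,t)z_2}{\alpha}-1\Big)_+W_a(z)\dd z\le C\sup_{a,t}af'(a,t)<\infty.
\]
Fix $K>2B$ and $\epsilon>0$, let $\eta(t)=\epsilon e^{Kt}$, and set
\[
 \Phi(t,x,y)=\theta(t,x)-\theta(t,y)-2f(|x-y|/2,t)-2\eta(t).
\]
It suffices to show that $\Phi<0$. This holds at $t=0$. It also holds for $(x,y)$ outside a compact
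set, because $|\theta|\le M$ and $\theta(t,x)\to0$ as $|x|\to\infty$, uniformly on $[0,T]$.

If the claim fails, there is a first time $t>0$ at which $\Phi(t,x,y)=0$ for some $x\ne y$. At this
point $\partial_t\Phi\ge0$. After a translation and a rotation, $x=-y=ae_1$ with $a>0$. We have
$f(a,t)<M$. Since $(x,y)$ maximizes $\Phi(t)$, we also have $\nabla\theta(x)=\nabla\theta(y)=f'(a)e_1$.

Put $\tilde f=f+\eta\operatorname{sgn}$ and
\[
 \mathcal D(z)=2\tilde f(z_1)-\theta(z)+\theta(\bar z).
\]
This function is odd in $z_1$ and satisfies $0\le\mathcal D\le4\tilde f(z_1)$ in $\R^2_+$. It
vanishes at $x$, hence vanishes there to second order. Formula \eqref{kernels} gives
\[
 |D|^\alpha\theta(x)-|D|^\alpha\theta(y)=2L\tilde f(a)-|D|^\alpha\mathcal D(x)
 =2L\tilde f(a)+\int_{\R^2_+}W_a\mathcal D\dd z.
\]
Since $z_2W_a(z)\tilde f(z_1)$ is odd in $z_2$, formula \eqref{udiff} gives
\[
 u_1(x)-u_1(y)=-\frac1\alpha\int_{\R^2_+}z_2W_a\mathcal D\dd z.
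\]
Inserting both into \eqref{MQG}, we obtain the identity
\[
 \partial_t\big(\theta(x)-\theta(y)\big)=-2L\tilde f(a)
 +\int_{\R^2_+}\Big(\frac{f'(a)z_2}{\alpha}-1\Big)W_a\mathcal D\dd z.
\]
As $L\operatorname{sgn}(a)\ge0$, the right side is at most $-2Lf+2\cN[f]+4B\eta$. By \eqref{super} we
get $\partial_t\Phi\le(4B-2K)\eta<0$, a contradiction.
\end{proof}

The next lemma estimates the terms in \eqref{super}.

\begin{lemma}\label{terms}
Let $f$ be a profile which is smooth near $a>0$, and let $\mu$ be the measure $-f''$ on $]0,\infty[$.
\begin{enumerate}[(i)]
\item We have
\[
 Lf(a)\ge\frac{C_\alpha}{2\alpha}\int_0^\infty\frac{\min\{a,r\}}{\max\{a,r\}^\alpha}\dd\mu(r).
\]
\item If $r_0:=\alpha/f'(a)\ge2a$, then
\[
 \cN[f](a)\le C\,\frac{C_\alpha}{\alpha}\,af'(a)\int_{r_0}^\infty\frac{f(r)}{r^{1+\alpha}}\dd r.
\]
\item Let $\alpha<1$, let $f$ be bounded, and put $S[f]=2c_\alpha\int_\R|r|^{-\alpha}f'(r)\dd r$. Then
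\[
 \cN[f](a)\le S[f]\,af'(a).
\]
If moreover $\theta$ obeys $f$ and is odd in $x_1$ and in $x_2$, then $|u_i(x)|\le S[f]\,|x_i|$ for $i=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Integration by parts and Tonelli's theorem give
\[
 Lf(a)=\frac{C'_\alpha}{\alpha}\int_0^\infty\frac{f'(|a-s|)-f'(a+s)}{s^\alpha}\dd s
 =\frac{C'_\alpha}{\alpha}\int_0^\infty\int_{|a-r|}^{a+r}\frac{\dd s}{s^\alpha}\dd\mu(r).
\]
The inner integral is at least $2\min\{a,r\}(a+r)^{-\alpha}$, and
$(a+r)^\alpha\le4\max\{a,r\}^\alpha$.

(ii) Only points with $z_2\ge r_0\ge2a$ contribute to $\cN[f](a)$. For them, \eqref{W} gives
$W_a\le CC_\alpha a|z|^{-3-\alpha}$. We use $f(z_1)\le f(|z|)$ and integrate in polar coordinates.

(iii) Let $V(a)=\alpha^{-1}\int_{\R^2_+}|z_2|W_a(z)f(z_1)\dd z$, so that $\cN[f]\le f'V$. We have
$\int_\R|z_2|J(r,z_2)\dd z_2=2\alpha c_\alpha|r|^{-\alpha}$. An integration by parts then yields
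\[
 V(a)=2c_\alpha\int_0^\infty\big(|r-a|^{-\alpha}-(r+a)^{-\alpha}\big)f(r)\dd r
 =c_\alpha\int_{-a}^a\int_\R|r+v|^{-\alpha}f'(r)\dd r\dd v.
\]
Since $f'$ is even and nonincreasing on $]0,\infty[$, the inner integral is largest at $v=0$. Hence
$V(a)\le aS[f]$.

If $\theta$ is odd in $x_1$, so is $u_1$. Then \eqref{udiff}, translated in $x_2$, gives
$|u_1(x)|\le V(|x_1|)$. The same argument applies to $u_2$.
\end{proof}

\section{Upper Bounds}

\subsection{Stationary moduli}

\begin{proposition}\label{stat}
There is a numerical constant $c_1>0$ such that $F_\alpha(\lambda)=1$ for $\lambda\le c_1$, and
\[
 F_\alpha(\lambda)\le\Gamma(1+1/\alpha)\,e^{C\lambda}\qquad\text{for }\lambda\ge c_1.
\]
\end{proposition}

\begin{proof}
First take $f(a)=M\min\{a,1\}$ with $M\le\alpha/2$. For $0<a<1$, Lemma \ref{terms} gives
\[
 Lf(a)\ge\frac{C_\alpha}{2\alpha}Ma,\qquad \cN[f](a)\le C\,\frac{C_\alpha}{\alpha^2}M^2a.
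\]
So \eqref{super} holds if $M/\alpha$ is small enough. Data normalized by
$\norm{\nabla\theta_0}_{L^\infty}=M$ obey $f$, and the first claim follows from Lemma \ref{comparison}.

For the second claim we use, with $0<\gamma\le1/2$ to be chosen,
\begin{equation}\label{modulus}
 f=\gamma\alpha\varphi,\qquad \varphi(a)=\int_0^\infty\min\{a,1/k\}\,e^{-k^\alpha}\dd k.
\end{equation}
Write $s=a^{-\alpha}$ and $E(s)=\int_s^\infty e^{-v}v^{-1}\dd v$, and note that $E(s)\ge e^{-s}/(1+s)$. Then
\[
 \varphi'(a)=\int_0^{1/a}e^{-k^\alpha}\dd k\le\frac1a,\qquad \varphi'(0)=\Gamma(1+1/\alpha),\qquad
 \varphi(a)=a\varphi'(a)+\frac{E(s)}{\alpha}.
\]
In particular $r_0=1/(\gamma\varphi'(a))\ge2a$. Lemma \ref{terms} gives
\[
 Lf(a)\ge\tfrac12C_\alpha\gamma\,\Upsilon(a),\qquad
 \cN[f](a)\le CC_\alpha\gamma^2\,a\varphi'(a)\,\Omega(r_0),
\]
where
\[
 \Upsilon(a)=a\int_0^{1/a}k^\alpha e^{-k^\alpha}\dd k+\frac{sE(s)}{\alpha},\qquad
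 \Omega(r)=\alpha\int_r^\infty\frac{\varphi(v)}{v^{1+\alpha}}\dd v.
\]
We claim that
\begin{equation}\label{target}
 a\varphi'(a)\,\Omega(r_0)\le18\,\Upsilon(a)\qquad\text{for all }a>0.
\end{equation}

\textbf{Case I:} $a\ge1$. Integrating by parts and using $v\varphi'(v)\le1$, we find
\begin{equation}\label{Omega}
 \Omega(a)\le s\Big(\varphi(a)+\frac1\alpha\Big)\le\frac s\alpha\big(3+E(s)\big).
\end{equation}
Since $E(s)\ge E(1)\ge1/(2e)$, the right side is at most $18sE(s)/\alpha$. This gives \eqref{target}.

\textbf{Case II:} $a<1$. Now $s>1$, so $e^{-s}\le2sE(s)$. Integration by parts gives
\[
 a\varphi'(a)=e^{-s}+\alpha a\int_0^{1/a}k^\alpha e^{-k^\alpha}\dd k\le2\alpha\Upsilon(a).
\]
It remains to see that $\Omega(r_0)\le4/\alpha$. If $\alpha\le1/2$, Tonelli's theorem gives
$\Omega(0)=1/(\alpha(1-\alpha))\le2/\alpha$. If $\alpha>1/2$, then $\varphi'(0)\le2$ and so $r_0\ge1$,
while $\Omega(1)\le4/\alpha$ by \eqref{Omega}. This proves \eqref{target}.

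Thus \eqref{super} holds for a numerical choice of $\gamma$. For $a\ge1$ we have
$\varphi(a)\ge E(s)/\alpha\ge e^{-1}\log a$. Hence $f(a_*)\ge M$ for
$a_*=\exp(\pi e\lambda/(2\gamma))$, and $f(a)\ge M\min\{a/a_*,1\}$ by concavity. Data normalized by
$\norm{\nabla\theta_0}_{L^\infty}=M/a_*$ therefore obey $f$, and Lemma \ref{comparison} gives
\[
 F_\alpha(\lambda)\le\frac{f'(0)\,a_*}{M}=\frac{2\gamma}{\pi\lambda}\,\Gamma(1+1/\alpha)\,a_*.\qedhere
\]
\end{proof}

\subsection{A time-dependent modulus}

In this subsection $\alpha\le1/2$. The modulus is a one-dimensional front which diffuses while
it is being compressed. Let $h(\cdot,\tau)$ be the odd function with
\[
 \partial_ah(\cdot,\tau)=M\,p_\tau*1_{[-1,1]}.
\]
A convolution of two even functions that are nonincreasing on $]0,\infty[$ has the same property.
So $h(\cdot,\tau)$ is a profile, with limit $M$ at infinity. It is smooth for $\tau>0$, it solves
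$\partial_\tau h+Lh=0$, and $h(a,0)=M\min\{a,1\}$ for $a\ge0$. We put
\[
 P(\tau)=\int_{-1}^1p_\tau(r)\dd r,\qquad I(\tau)=S[h(\cdot,\tau)],\qquad
 \beta(\tau)=\exp\int_0^\tau I(s)\dd s.
\]
The Fourier transform of $2c_\alpha|r|^{-\alpha}$ on $\R$ is $\kappa_\alpha|k|^{\alpha-1}$, where
$\kappa_\alpha=4c_\alpha\Gamma(1-\alpha)\sin(\pi\alpha/2)$. This is a smooth positive function of
$\alpha\in[0,1/2]$ with $\kappa_0=1$. Set
\[
 q=\kappa_\alpha\lambda,\qquad\text{so that}\quad |q-\lambda|\le C\alpha\lambda .
\]
By Plancherel's formula,
$I(\tau)=\alpha q\int_0^\infty k^{\alpha-2}\sin k\,e^{-\tau k^\alpha}\dd k$. Integrating in $\tau$ and
splitting the integral at $k=1$, we get
\begin{equation}\label{beta}
 0\le\log\beta(\tau)=\alpha q\int_0^\infty\frac{\sin k}{k}\,\frac{1-e^{-\tau k^\alpha}}{k}\dd k
 \le q\big(\Ein(\tau)+\alpha\big).
\end{equation}
In particular $\beta(\tau)\le e^{2q}\max\{1,\tau\}^q$. If $\alpha q\le1$, the equation
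$\dot\tau=\beta(\tau)^\alpha$, $\tau(0)=0$, therefore has a global solution, which increases to
infinity. We write $b(t)=\beta(\tau(t))$.

\begin{proposition}\label{dyn}
Let $\alpha\le1/2$ and $\alpha q\le1$. If $\norm{\theta_0}_{L^\infty}\le M$ and
$\norm{\nabla\theta_0}_{L^\infty}\le M$, then $\theta(t)$ obeys
\[
 f(a,t)=h\big(b(t)a,\tau(t)\big),
\]
and $S[f(\cdot,t)]=\dot b/b$. Consequently
$F_\alpha(\lambda)\le\sup_{\tau\ge0}\beta(\tau)P(\tau)$.
\end{proposition}

\begin{proof}
By scaling, $S[f]=b^\alpha I(\tau)=\dot b/b$. Since $\dot\tau=b^\alpha$, we have
\[
 \partial_tf+Lf=\frac{\dot b}{b}\,af'=S[f]\,af'\ge\cN[f],
\]
where the last step is Lemma \ref{terms}(iii). So Lemma \ref{comparison} applies. Finally,
$f'(0,t)=Mb(t)P(\tau(t))$.
\end{proof}

By Lemma \ref{front} in the appendix, for all $\tau,\epsilon>0$ and $0<s<1/\alpha$,
\begin{equation}\label{P}
 P(\tau)\le\frac{e^\epsilon\,\epsilon^{-\alpha s}}{1-\alpha s}\Big(\frac{s}{e\tau}\Big)^s.
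\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
By log-convexity, $\Gamma(1+p)\ge e^{-\gamma_0p}$. So for $\lambda\le c_1$ the result follows from
Proposition \ref{stat}. Let $\lambda\ge c_1$, so that numerical factors can be absorbed into
$e^{C\lambda}$. It suffices to prove
\begin{equation}\label{enough}
 F_\alpha(\lambda)\le\Gamma(1+s)\,e^{C\lambda}\qquad\text{for some }0\le s\le p+C.
\end{equation}
Indeed, for an integer $n\ge\max\{C,1\}$ we then have
$\Gamma(1+s)\le\Gamma(1+p+n)\le(p+n)^n\Gamma(1+p)$, and $p\le\lambda$.

\textbf{Case I:} $\alpha\le1/2$ and $q\le1/\alpha-1$. Then $\alpha\lambda\le C$, so $q\le\lambda+C$
and hence $q\le p+C$. Also $1-\alpha q\ge1/(1+q)$. We use $P\le1$ for $\tau\le1$, and \eqref{P} with
$\epsilon=1$, $s=q$ for $\tau\ge1$. Since $(q/e)^q\le\Gamma(1+q)$, Proposition \ref{dyn} gives
\[
 F_\alpha(\lambda)\le e^{2q+1}(1+q)\,\Gamma(1+q).
\]
This is \eqref{enough} with $s=q$.

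\textbf{Case II:} all other parameters. Proposition \ref{stat} gives \eqref{enough} with
$s=1/\alpha$, provided that $1/\alpha\le p+C$. This is clear if $\alpha>1/2$ or $\lambda\ge1/\alpha$.
Otherwise $p=\lambda$ and $1/\alpha<q+1\le\lambda+C$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm2}]
We take $c_0$ so small that $q\le2\lambda$ and $2\alpha\lambda\le1/2$. Apply \eqref{P} with
$\epsilon=\alpha$ and $s=\min\{\tau,2\lambda\}$. This gives
\[
 \log P(\tau)\le-s-s\log\frac\tau s+C\alpha\lambda\log\frac1\alpha .
\]
By \eqref{beta} and \eqref{Ein},
\[
 \log\beta(\tau)\le q\Ein(s)+q\log\frac\tau s+q\alpha
 \le\lambda\Ein(s)+q\log\frac\tau s+C\alpha\lambda\log(e\lambda).
\]
Either $s=\tau$ or $s=2\lambda\ge q$, so $(q-s)\log(\tau/s)\le0$. Adding the two estimates and using
$\lambda\Ein(s)-s\le\Psi(\lambda)$, we conclude by Proposition \ref{dyn}.
\end{proof}

\section{Lower Bound}

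\begin{proof}[Proof of the lower bound in Theorem \ref{thm2}]
Let $\tau_*\le\lambda$ be a point where the maximum defining $\Psi(\lambda)$ is attained. Define $T$
by $\tau(T)=\tau_*$, with $\tau(t)$ and $b(t)$ as in Section 4.2. By \eqref{beta} and \eqref{Ein},
\begin{equation}\label{bT}
 0\le\log b(t)\le\log b(T)\le C\lambda\log(e\lambda)\qquad\text{for }0\le t\le T.
\end{equation}

\textit{Step 1: The data.}

Let $\Theta_0(x)=M\tanh x_1\tanh x_2$. With $v_i=\tanh^2x_i\in[0,1]$ we have
\[
 M^{-2}|\nabla\Theta_0|^2=(1-v_1)^2v_2+v_1(1-v_2)^2\le(1-v_1)v_2+v_1(1-v_2)\le1.
\]
Fix a radial function $\chi\in\mathcal C_c^\infty$ with $0\le\chi\le1$, equal to $1$ on $\{|x|\le1\}$
and to $0$ on $\{|x|\ge2\}$. Let $\theta^n$ be the solution with data
\[
 \theta_0^n(x)=\big(1+\norm{\nabla\chi}_{L^\infty}/n\big)^{-1}\chi(x/n)\,\Theta_0(x),
\]
and let $u^n$ be its velocity. Both $\theta_0^n$ and its gradient are bounded by $M$. By uniqueness,
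$\theta^n$ is odd in $x_1$ and in $x_2$. By Proposition \ref{dyn}, it obeys $f(\cdot,t)$. Together with
Lemma \ref{terms}(iii), this gives
\begin{equation}\label{apriori}
 \norm{\nabla\theta^n(t)}_{L^\infty}\le Mb(t),\qquad |u^n_i(t,x)|\le\frac{\dot b}{b}\,|x_i|.
\end{equation}
Lemma \ref{quadrant}(i) shows that $\theta^n\ge0$ in $Q$.

\textit{Step 2: The strain at the origin.}

Put $\Theta(\sigma)=e^{-\sigma|D|^\alpha}\Theta_0$. Each $e^{s\Delta}\Theta_0$ is the product of an odd
increasing function of $x_1$ and one of $x_2$. Hence $\partial_i\Theta(\sigma)\ge0$ in $Q$. Define
\[
 \underline\theta(t,x)=\Theta\big(\sigma(t),x/b(t)\big),\qquad \sigma(t)=\int_0^tb^{-\alpha}\dd t'.
\]
By \eqref{apriori},
\[
 \partial_t\underline\theta+u^n\cdot\nabla\underline\theta+|D|^\alpha\underline\theta
 =\sum_{i=1}^2\Big(u^n_i-\frac{\dot b}{b}x_i\Big)\partial_i\underline\theta\le0\qquad\text{in }Q.
\]
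Let $\rho(x)=(1+|x|^2)^{\alpha/4}$. Then $|\theta_0^n-\Theta_0|\le\eta_n\rho$ with $\eta_n\to0$.
Lemma \ref{quadrant}(i), applied to $\theta^n-\underline\theta$, gives
$\liminf_n\theta^n\ge\underline\theta$ in $[0,T]\times Q$.

The strain $\Sigma^n=\partial_1u^n_1=-\partial_2u^n_2$ is given by
\begin{equation}\label{strain}
\begin{split}
 \Sigma^n(t,x)&=\mathrm{p.v.}\!\int\mathcal K(z)\theta^n(t,x+z)\dd z,\\
 \mathcal K(z)&=\partial_1\partial_2\big(c_\alpha|z|^{-\alpha}\big)
 =\alpha(2+\alpha)c_\alpha\frac{z_1z_2}{|z|^{4+\alpha}}.
\end{split}
\end{equation}
At $x=0$ the integrand is nonnegative. Fatou's lemma and a change of variables give
\[
 \liminf_n\int_0^T\Sigma^n(t,0)\dd t\ge\int_0^T\!\!\int\mathcal K\,\underline\theta\dd z\dd t
 =\int_0^{\sigma(T)}\!\!\int\mathcal K(z)\Theta(\sigma,z)\dd z\dd\sigma.
\]
The Fourier transform of $\partial_1\partial_2\Theta_0$ is $4M\phi(k)$, where $\phi$ is a fixed real
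Schwartz function with $\phi(0)=1$. Integrating by parts and using Plancherel's formula, we find that
the last integral equals
\[
 \frac{M}{\pi^2}\int_{\R^2}\frac{1-e^{-\sigma(T)|k|^\alpha}}{|k|^2}\,\phi(k)\dd k
 \ge\frac{2M}{\pi\alpha}\Ein(\sigma(T))-CM.
\]
Here we replaced $\phi$ by $1_{\{|k|<1\}}$, noting that $|k|^{-2}(\phi-1_{\{|k|<1\}})$ is integrable.

Next, $\sigma(T)=\int_0^{\tau_*}\beta^{-2\alpha}\dd\tau\ge\tau_*b(T)^{-2\alpha}$. So
$\Ein(\sigma(T))\ge\Ein(\tau_*)-2\alpha\log b(T)$ by \eqref{Ein}. In view of \eqref{bT},
\begin{equation}\label{origin}
 \liminf_n\int_0^T\Sigma^n(t,0)\dd t\ge\lambda\Ein(\tau_*)-C\alpha\lambda^2\log(e\lambda).
\end{equation}

\textit{Step 3: A particle approaches the axis.}

Let $X=X^n$ be the trajectory of $u^n$ with $X(0)=(1/\alpha,\alpha)$. By \eqref{apriori}, it stays in
$Q$ and $|X(t)|\le d(t):=2b(t)/\alpha$. Since $u^n_2$ vanishes on $\{x_2=0\}$,
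\[
 -\frac{\mathrm d}{\mathrm dt}\log X_2=\frac1{X_2}\int_0^{X_2}\Sigma^n(t,X_1,s)\dd s
 \ge\Sigma^n(t,0)-\mathcal E(t),
\]
where $\mathcal E(t)=\sup_{|x|\le d(t)}|\Sigma^n(t,x)-\Sigma^n(t,0)|$. Let $B=2b(T)^2/\alpha$.
Lemma \ref{variation} and the substitution $r\mapsto r/b$ give
\[
 \mathcal E(t)\le Cb^\alpha\int_0^\infty h(r,\tau(t))\min\Big\{1,\frac Br\Big\}\frac{\dd r}{r^{1+\alpha}}.
\]
Since $b^\alpha\dd t=\dd\tau$, Lemma \ref{front}(ii) yields
\[
 \int_0^T\mathcal E(t)\dd t\le CM\int_0^\infty\min\{r,r^\alpha\}\min\Big\{1,\frac Br\Big\}
 \frac{\dd r}{r^{1+\alpha}}\le CM(1+\log B).
\]
Denote the error term of \eqref{twosided} by
$\mathcal R=\alpha\lambda(\lambda\log(e\lambda)+\log(1/\alpha))$. From \eqref{bT} and \eqref{origin}
we obtain, for large $n$,
\begin{equation}\label{X2}
 \log\frac{\alpha}{X_2(T)}\ge\lambda\Ein(\tau_*)-C\mathcal R.
\end{equation}

\textit{Step 4: The value carried by the particle.}

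Put $y(t)=\theta^n(t,X(t))/M$. For large $n$ we have $y(0)\ge\alpha e^{-C\alpha}$, and hence
$y(0)^{-\alpha}\le1+C\alpha\log(1/\alpha)\le C$. As long as $y>0$, Lemma \ref{quadrant}(ii) and
\eqref{apriori} give
\[
 \dot y=-M^{-1}|D|^\alpha\theta^n(t,X)\ge-(1+4\alpha)\,b^\alpha y^{1-\alpha}.
\]
Let $\delta=\alpha(1+4\alpha)\tau_*\,y(0)^{-\alpha}$. Then $\delta\le C\alpha\lambda\le1/2$ if $c_0$ is
small. Integrating the inequality, we see that $y^\alpha\ge(1-\delta)y(0)^\alpha>0$ on $[0,T]$. Using
$\log(1-\delta)\ge-\delta-\delta^2$, we get
\begin{equation}\label{y}
 \log y(T)\ge\log y(0)-\frac{\delta+\delta^2}{\alpha}\ge\log\alpha-\tau_*-C\mathcal R.
\end{equation}

Finally, $\theta^n$ vanishes on $\{x_2=0\}$, so
$\norm{\nabla\theta^n(T)}_{L^\infty}\ge My(T)/X_2(T)$. On the other hand,
$\norm{\nabla\theta^n_0}_{L^\infty}\le M$. Adding \eqref{X2} and \eqref{y} gives
$\log F_\alpha(\lambda)\ge\Psi(\lambda)-C\mathcal R$.
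\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) For $\lambda\ge1$ the limit follows from Theorem \ref{thm2}. For $\lambda<1$ we use
$1\le F_\alpha(\lambda)\le F_\alpha(1)\to1$. The lower bound for $\sup_\alpha F_\alpha$ follows from
\eqref{Psi} and Stirling's inequality $\Gamma(1+\lambda)\le3\lambda^{\lambda+1/2}e^{-\lambda}$, valid
for $\lambda\ge1$. The upper bound is Theorem \ref{thm1}.

(ii) For $\alpha<1$ we have $\log\Gamma(1+p)\le p\log^+p\le\lambda\log(1/\alpha)$. So Theorem
\ref{thm1} gives
\[
 C_{\alpha,1}\le\frac{2}{\pi\alpha}\Big(\log\frac1\alpha+C\Big).
\]
Conversely, fix $\kappa\in\,]0,c_0]$ and take $\lambda=\kappa/\alpha$. By Theorem \ref{thm2} and
\eqref{Psi}, as $\alpha\to0$,
\[
 \log C_{\alpha,1}+\frac\pi2\kappa\,C_{\alpha,1}\ge\log F_\alpha(\lambda)
 \ge\big(1-C\kappa-o(1)\big)\frac\kappa\alpha\log\frac1\alpha .
\]
The term $\log C_{\alpha,1}$ is negligible by the upper bound. We conclude by letting $\kappa\to0$.

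(iii) If $\lambda_0$ is large, then $p$ is large in the stated range, and $\lambda\le p\log p$. So the
upper bound follows from Theorem \ref{thm1}.

For the lower bound, let $\lambda'=\min\{\lambda,c_2/\alpha\}\ge c_2p$, where $c_2\le c_0$ is a small
numerical constant. Then $\alpha\lambda'\log(1/\alpha)\le c_2\log\lambda'+1$. Choosing first $c_2$
small and then $\lambda_0$ large, we deduce from Theorem \ref{thm2} and \eqref{Psi} that
\[
 \log F_\alpha(\lambda)\ge\log F_\alpha(\lambda')\ge\tfrac12\lambda'\log\lambda'\ge c\,p\log p.\qedhere
\]
\end{proof}

\section{Appendix}

Throughout this section $\alpha\le1/2$.

\subsection{Two estimates for the diffusing front}

\begin{lemma}\label{front}
(i) Inequality \eqref{P} holds. (ii) For $r>0$ we have
$\int_0^\infty h(r,\tau)\dd\tau\le CM\min\{r,r^\alpha\}$.
\end{lemma}

\begin{proof}
(i) We use $1_{[-1,1]}(r)\le e^{\epsilon(1-|r|)}$, Plancherel's formula, and the inequality
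$e^{-v}\le(s/(ev))^s$ for $v>0$. They give
\[
 P(\tau)\le\frac{e^\epsilon}{\pi}\int_\R\frac{e^{-\tau|\epsilon k|^\alpha}}{1+k^2}\dd k
 \le e^\epsilon\epsilon^{-\alpha s}\Big(\frac{s}{e\tau}\Big)^s\,
 \frac1\pi\int_\R\frac{|k|^{-\alpha s}}{1+k^2}\dd k .
\]
The last factor equals $1/\cos(\pi\alpha s/2)$, which is at most $1/(1-\alpha s)$.

(ii) The function $\int_0^\infty p_\tau(r)\dd\tau$ is the Riesz kernel
$|r|^{\alpha-1}/(2\Gamma(\alpha)\cos(\pi\alpha/2))$, which is at most $C\alpha|r|^{\alpha-1}$. Hence
\[
 \int_0^\infty h(r,\tau)\dd\tau\le CM\alpha\int_0^r\int_{-1}^1|v-s|^{\alpha-1}\dd s\dd v.
\]
The integral in $s$ is at most $2/\alpha$, and the integral in $v$ is at most $2r^\alpha/\alpha$.
\end{proof}

\subsection{Odd functions in the quadrant}

\begin{lemma}\label{quadrant}
Let $w$ be smooth, bounded together with its first two spatial derivatives, and odd in $x_1$ and in
$x_2$. Let $\rho(x)=(1+|x|^2)^{\alpha/4}$.
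\begin{enumerate}[(i)]
\item Suppose that $\partial_tw+u\cdot\nabla w+|D|^\alpha w\ge0$ in $]0,T]\times Q$, where
$|u|\le A|x|$, and that $w(0)\ge-\eta\rho$ in $Q$ for some $\eta\ge0$. Then $w(t)\ge-\eta e^{Kt}\rho$ in
$Q$, where $K$ depends only on $A$ and $\alpha$.
\item If $w\ge0$ in $Q$ and $\norm{\nabla w}_{L^\infty}\le G$, then
$|D|^\alpha w\le(1+4\alpha)G^\alpha w^{1-\alpha}$ at every point of $Q$ where $w>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in Q$, the value $e^{s\Delta}w(x)$ is the integral of $w|_Q$ against the Dirichlet heat kernel
of $Q$. This kernel lies between $0$ and the heat kernel of $\R^2$. Consequently, for every
$\zeta\ge0$,
\begin{equation}\label{heat}
 w\ge-\zeta\rho\ \text{ in }Q\quad\Longrightarrow\quad e^{s\Delta}w\ge-\zeta\,e^{s\Delta}\rho\ \text{ in }Q.
\end{equation}

(i) The function $\rho$ has bounded second derivatives and is H\"older continuous of order $\alpha/2$.
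So $|D|^\alpha\rho$ is bounded. Also $\rho\ge1$ and $|x||\nabla\rho|\le\rho$. Take
$K>A+\norm{|D|^\alpha\rho}_{L^\infty}$ and $\eta'>\eta$, and put $\zeta=\eta'e^{Kt}$.

The function $w+\zeta\rho$ is positive at $t=0$, on $\partial Q$, and for large $|x|$. Suppose that it
has a first zero, at a point $(t,x)$ with $x\in Q$. There we have $\partial_tw\le-K\zeta\rho$ and
$\nabla w=-\zeta\nabla\rho$. By \eqref{Bochner} and \eqref{heat}, also
$|D|^\alpha w\le-\zeta|D|^\alpha\rho$. These three relations give
$\partial_tw+u\cdot\nabla w+|D|^\alpha w<0$, a contradiction. Now let $\eta'\to\eta$.

(ii) Let $\delta>0$. In \eqref{Bochner} we use $e^{s\Delta}w\ge0$ for $s\ge\delta^2$, and
$|w-e^{s\Delta}w|\le2G\sqrt s$ for $s\le\delta^2$. Since $\Gamma(1-\alpha/2)\ge1$, this gives
\[
 |D|^\alpha w(x)\le\delta^{-\alpha}w(x)+4\alpha G\delta^{1-\alpha}.
\]
We choose $\delta=w(x)/G$.
\end{proof}

\subsection{Variation of the strain}

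\begin{lemma}\label{variation}
Let $\theta$ obey a bounded profile $f$, and let $\Sigma$ be given by \eqref{strain}. Then, for $|x|\le d$,
\[
 |\Sigma(x)-\Sigma(0)|\le C\int_0^\infty f(r)\min\Big\{1,\frac dr\Big\}\frac{\dd r}{r^{1+\alpha}}.
\]
\end{lemma}

\begin{proof}
Since $\alpha c_\alpha\le C$, we have $|\mathcal K|\le C|z|^{-2-\alpha}$ and
$|\nabla\mathcal K|\le C|z|^{-3-\alpha}$. Moreover, $\mathcal K$ has mean zero on circles centred at the
origin. With $\chi$ as in Section 5, split $\mathcal K=\mathcal K_1+\mathcal K_2$, where
$\mathcal K_1=\chi(\cdot/d)\mathcal K$. Let $\Sigma=\Sigma_1+\Sigma_2$ be the corresponding
decomposition.

Both $\mathcal K_1$ (in the principal value sense) and $\nabla\mathcal K_2$ have integral zero. So in
the formulas for $\Sigma_1(x)$ and $\nabla\Sigma_2(x)$ we may replace $\theta(x+z)$ by
$\theta(x+z)-\theta(x)$, which is bounded by $2f(|z|)$. This gives
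\[
 \norm{\Sigma_1}_{L^\infty}\le C\int_0^{2d}\frac{f(r)}{r^{1+\alpha}}\dd r,\qquad
 \norm{\nabla\Sigma_2}_{L^\infty}\le C\int_d^\infty\frac{f(r)}{r^{2+\alpha}}\dd r,
\]
and the lemma follows.
\end{proof}

\end{document}
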